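\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Inv{\operatorname{Inv}}
\def\cl{\operatorname{cl}}
\def\ch{\operatorname{ch}}
\def\K{\mathbb K}
\def\kk{\mathbf k}
\def\C{\mathbb C}
\def\PP{\mathbb P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Quantitative Schur rigidity]{Quantitative Schur rigidity of Schubert varieties in rational homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M15; Secondary 14C25, 14J60}
\keywords{Schubert varieties, Schur rigidity, heights, Bogomolov inequality}

\begin{document}

\begin{abstract}
A Schubert variety $S_0$ of a rational homogeneous manifold $S$ is Schur rigid if its translates are the only irreducible subvarieties whose homology class is a multiple of $[S_0]$. Hong and Mok proved this for non-linear smooth Schubert varieties when $S$ has Picard number one. We extend their theorem to subvarieties $Z$ of dimension $\dim S_0$ with arbitrary homology class. Let $r$ be the coefficient of $[S_0]$ in $[Z]$, and let $\delta$ be the sum of the other coefficients. We show that a translate of $S_0$ through a general point of $Z$ can be selected by a rational map of height at most $C\delta$, where $C$ does not depend on $Z$. This bound is optimal up to the constant for every $Z$, and the case $\delta=0$ is Schur rigidity. It follows that $Z$ lies in a one-parameter family of translates as soon as $r>(C\delta)^2$. The result holds for every Schur rigid Schubert variety, smooth or singular, in every rational homogeneous manifold.
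\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple complex algebraic group and let $S=G/P$ be a rational homogeneous manifold. The classes of the Schubert varieties form a basis of the homology of $S$, in which every subvariety has nonnegative coordinates. Fix a Schubert variety $S_0$ of dimension $d$, where $0<d<\dim S$. For an irreducible subvariety $Z\subset S$ of dimension $d$ write
$$[Z]=r[S_0]+\sum_{S'\ne S_0}a_{S'}[S'],\qquad r(Z)=r,\qquad \delta(Z)=\sum_{S'\ne S_0}a_{S'},$$
where $S'$ runs over the Schubert varieties of dimension $d$. The pair $(S,S_0)$ is {\it Schur rigid} if $\delta(Z)=0$ forces $Z$ to be a translate of $S_0$ by $G$. Hong and Mok \cite[Theorem 1.1]{HM} proved that this is so when $S$ has Picard number one, $G=\operatorname{Aut}^0(S)$, and $S_0$ is smooth and non-linear.

Schur rigidity makes no assertion when $\delta(Z)$ is positive, however small it is compared with $r(Z)$. In this paper we describe such subvarieties. Let $M=G/Q$, where $Q$ is the stabilizer of $S_0$, and write $S_c=gS_0$ for $c=gQ\in M$. Fix ample divisor classes $H$ on $S$ and $D$ on $M$, and put $\deg Z=H^d\cdot Z$. By an {\it incidence map} of $Z$ we mean a rational map $c:Z\dashrightarrow M$ such that $z\in S_{c(z)}$ for general $z\in Z$. Its {\it height} is
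$$h(c)=D\cdot H^{d-1}\cdot\Gamma_c,$$
where $\Gamma_c\subset M\times S$ is the closure of the graph. Thus $h(c)$ is the degree of the inverse image in $Z$ of a general hyperplane section of $M$. It vanishes exactly when $c$ is constant, and then $Z=S_c$. Our main result is the following.

\begin{theorem}\label{main}
Let $S$ be a rational homogeneous manifold and let $S_0$ be a Schubert variety of dimension $d$, $0<d<\dim S$. The following conditions are equivalent.
\begin{enumerate}
\item The pair $(S,S_0)$ is Schur rigid.
\item There is a constant $C$ such that every irreducible subvariety $Z\subset S$ of dimension $d$ has an incidence map $c$ with
$$h(c)\le C\,\delta(Z).$$
\end{enumerate}
In particular, {\rm(2)} holds whenever $S$ has Picard number one, $G=\operatorname{Aut}^0(S)$, and $S_0$ is smooth and non-linear.
\end{theorem}

The estimate has the right order of magnitude for every $Z$, and the map is unique when $\delta(Z)$ is small compared with $r(Z)$.

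\begin{proposition}\label{optimal}
For any pair $(S,S_0)$ there is a constant $C'$ such that $\delta(Z)\le C'h(c)$ for every $Z$ and every incidence map $c$ of $Z$, and such that $Z$ has at most one incidence map of height less than $(\deg Z)/C'$.
\end{proposition}

We give two consequences.

\begin{corollary}\label{families}
Let $(S,S_0)$ be Schur rigid, let $Z$, $c$ and $C$ be as in Theorem \ref{main}, and let $k\ge1$. If $r(Z)>(C\delta(Z))^{1+1/k}$, then the image of $c$ has dimension at most $k$. In particular, if $r(Z)>(C\delta(Z))^2$, then either $Z$ is a translate of $S_0$, or $Z$ is a divisor in $\bigcup_{t\in T}S_t$ for an irreducible curve $T\subset M$ of degree at most $C\delta(Z)$.
\end{corollary}

\noindent
The exponent $1+1/k$ cannot be lowered for any $k<\min(d,\dim M)$ (Example \ref{sharp}).

\begin{corollary}\label{currents}
Let $(S,S_0)$ be Schur rigid and let $Z_n$ be effective $d$-cycles with real coefficients such that $[Z_n]\to[S_0]$. Then every weak limit of the integration currents of the $Z_n$ has the form $\int_M S_c\,d\mu(c)$ for a probability measure $\mu$ on $M$.
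\end{corollary}

Earlier work on Schur rigidity is concerned with deciding which pairs satisfy (1). Walters, Bryant and Hong used differential systems on compact Hermitian symmetric spaces (\cite{W}, \cite{B}, \cite{Ho}), and Robles--The and Robles determined all Schur rigid Schubert varieties of these spaces (\cite{RT}, \cite{Ro}). Hong and Mok combined varieties of minimal rational tangents with degenerations under a $\C^*$-action (\cite{HM}). Further Schur rigid pairs, in particular of higher Picard number, were found by Liu--Sheshmani--Yau (\cite{LSY}) and by Ding--Li (\cite{DL}). Theorem \ref{main} strengthens each of these rigidity results. It takes Schur rigidity as its input and uses no classification.

The closest results with $\delta>0$ that we know of concern quadrics of small dimension. Let $S$ be the Grassmannian of lines in $\PP^3$ and let $S_0$ consist of the lines through a point. The tautological bundle has $c_1^2=r+\delta$ and $c_2=\delta$ on $Z$. It is therefore unstable in the sense of Bogomolov when $r>3\delta$, and the destabilizing subsheaf marks a point on a general line of $Z$. This use of instability goes back to Dolgachev--Reider (\cite{DR}, see also \cite{Gr}). The subvarieties with $\delta=1$ were classified by Kummer and Ran in this Grassmannian (\cite{Ra}), and by Borisov--Viaclovsky in the six-dimensional quadric (\cite{BV}).

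In general the tautological bundles do not violate Bogomolov's inequality on $Z$. On a Lagrangian Grassmannian, for instance, they have $\ch_2=0$. We proceed instead as follows. Suppose that $\delta(Z_n)/r(Z_n)\to0$. The generic points of the $Z_n$ define a point $z$ over a field $\K$ of sequences of functions whose heights are $O(r(Z_n))$. The sequences of height $o(r(Z_n))$ form a subfield $\kk$. Such limits of heights are familiar from the theory of globally valued fields (\cite{GVF}). Our aim is to prove that the class of the locus of $z$ over $\kk$ is exactly a multiple of $[S_0]$.

Limits of intersection numbers give a rank function which plays the role of transcendence degree over $\kk$. The key point is that linear relations can be lifted along any specialization which preserves this rank (Proposition \ref{lifting}). We prove this by applying Bogomolov's inequality to an elementary modification along a small fraction of a divisor. With this tool we enlarge certain Schubert varieties attached to $z$ by adjoining hyperplane sections of homogeneous submanifolds of rank two, much as minimal rational curves are adjoined in the method of Hwang and Mok, until they become hypersurfaces defined over $\kk$. Schur rigidity over $\kk$ then gives incidence maps of height $o(r)$, and a computation in homology improves $o(r)$ to $O(\delta)$.

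Section 2 contains the facts on Schubert varieties and nef classes which we need. The rank function is studied in Section 3, and the proofs are completed in Section 4. Since we pass to a limit, we do not obtain a numerical value for the constant in Theorem \ref{main}.

\section{Preliminaries}

The letter $C$ denotes a positive constant which may change from line to line. Basic references for this section are \cite{Br}, \cite{BB} and \cite{La}.

\subsection{Schubert varieties}
Fix a Borel subgroup $B\subset P$ and a maximal torus in $B$. Let $\alpha_i$ be the simple roots, $s_i$ the simple reflections, and $w_0$ the longest element of the Weyl group $W$. Put $X=G/B$ and $N=\dim X$, and let $X_v$ be the closure of $BvB/B$. Let $P_i$ and $P_{ij}$ be the standard parabolic subgroups with Weyl groups $\langle s_i\rangle$ and $\langle s_i,s_j\rangle$. We write $\pi_i:X\to G/P_i$ and $\pi_{ij}:X\to G/P_{ij}$ for the projections, and $w_{ij}$ for the longest element of $\langle s_i,s_j\rangle$.

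For $x=gB$ and $y\in W$ put $xX_y=gX_y$. For an irreducible subvariety $V\subset X$ let
$$V\ltimes X_y=\{(x,x'):x\in V,\ x'\in xX_y\}\subset X\times X,$$
and let $VX_y$ be its image under the second projection. The variety $V\ltimes X_y$ is a locally trivial bundle over $V$, and its class depends linearly on $[V]$. The second projection sends $[X_v\ltimes X_y]$ to $[X_{vy}]$ if $\ell(vy)=\ell(v)+\ell(y)$, and to zero otherwise.

We have $X_vX_y=X_{v*y}$, where $*$ is the Demazure product. Moreover, $v*y=vy'$ for some $y'\le y$ in the Bruhat order such that $\ell(vy')=\ell(v)+\ell(y')$. Consequently,
\begin{equation}\label{detect}
\begin{gathered}
VX_{v^{-1}w_0}=X\ \text{ if $[X_v]$ occurs in $[V]$},\\
w*(v^{-1}w_0)\ne w_0\ \text{ if } v\not\le w.
\end{gathered}
\end{equation}

Let $\Inv(v)=\{\alpha>0:v^{-1}\alpha<0\}$. We write $v\preceq v'$ if $\Inv(v)\subset\Inv(v')$, or equivalently if $\ell(v')=\ell(v)+\ell(v^{-1}v')$. This is the weak order, for which $W$ is a lattice. For $i\ne j$ put
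$$\beta_i=-w_0\alpha_i,\qquad u_i=w_0s_i,\qquad u_{ij}=w_0s_jw_{ij}.$$
The only positive root outside $\Inv(u_i)$ is the simple root $\beta_i$. The positive roots outside $\Inv(u_{ij})$ are those of the form $a\beta_i+b\beta_j$ with $a>0$. In particular $u_{ij}\preceq u_i$. Consider the following condition on $w\in W$.
\begin{equation}\tag{$*$}
\text{If $w\preceq u_i$, then $w\preceq u_{ij}$ for all $j\ne i$.}
\end{equation}

\begin{lemma}\label{star}
If $(X,X_w)$ is Schur rigid, then $w$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Suppose that $(*)$ fails for $i,j$. Let $P'$ be the standard parabolic subgroup whose Levi factor has simple roots $\beta_i,\beta_j$, and let $W'$ be its Weyl group. Write $w=vw'$ with $v\in W'$ and $w'$ minimal in $W'w'$. Then $\Inv(v)$ omits $\beta_i$ and contains a non-simple root, so that $2\le\ell(v)<\dim P'/B$. Hence $X_v$ is the inverse image, under one of the two $\PP^1$-bundles $P'/B\to F$, of a proper Schubert variety of $F$ of positive dimension.

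Let $Y\subset F$ be a smooth complete intersection of general type of the same dimension, and let $\widetilde Y\subset P'/B$ be its inverse image. All even Betti numbers of $F$ are equal to one, so $[\widetilde Y]$ is a multiple of $[X_v]$. The map $P'\times^B(Bw'B/B)\to P'w'B/B$ is an isomorphism. Therefore $\widetilde YX_{w'}$ is birational to the product of $Y$ and an affine space, and its class is a multiple of $[X_w]$. It is not rational, so it is not a translate of $X_w$.
\end{proof}

\begin{lemma}\label{coatoms}
Assume that $w$ satisfies $(*)$, and let $s$ be a simple reflection with $sw>w$. Then there is $u\succeq w$ such that $su>u$, and such that $sv>v$ for all $v<u$ of length $\ell(u)-1$.
\end{lemma}

\begin{proof}
Let $\beta_i$ be the root of $s$, and let $u$ be the greatest lower bound in the weak order of $u_i$ and all the $u_{ij}$. Then $w\preceq u$ and $su>u$. The longest element of the subgroup generated by the simple reflections $t\ne s$ is also a lower bound, so $tu<u$ for all such $t$.

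Suppose that $v<u$ has length $\ell(u)-1$ and that $sv<v$. Since $v\ne w_0$, we have $tv>v$ for some simple reflection $t\ne s$. The lifting property of the Bruhat order gives $v=tu$. Thus $u$ has a reduced word beginning with $ts$, and $t\beta_i\in\Inv(u)$. This contradicts $u\preceq u_{ij}$, where $\beta_j$ is the root of $t$.
\end{proof}

\subsection{Reduction to $G/B$}
By Kleiman's theorem (\cite{K}), Schubert classes have nonnegative degree on effective cycles. A power of an ample class contains every Schubert class of its codimension with a positive coefficient. Hence, for fixed $\gamma\in H^{2k}(M)$ and $\gamma'\in H^{2e-2k}(S)$, every effective $e$-cycle $\Gamma$ on $M\times S$ satisfies
\begin{equation}\label{compare}
|(\gamma\times\gamma')\cdot\Gamma|\le C\,D^kH^{e-k}\cdot\Gamma.
\end{equation}
The same holds for any product of two rational homogeneous manifolds. We use $H$ also for a fixed ample class on $X$.

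\begin{lemma}\label{reduction}
It suffices to prove Proposition \ref{optimal} and the implication {\rm(1)$\Rightarrow$(2)} of Theorem \ref{main} for $S=X$.
\end{lemma}

\begin{proof}
Let $\pi:X\to S$ be the projection and let $X_w=\pi^{-1}(S_0)$. Its stabilizer is $Q$. An irreducible subvariety of $X$ whose class is a multiple of $[X_w]$ has zero push-forward under $\pi_i$ whenever $P_i\subset P$, so it is a union of fibers of $\pi$. Thus $(X,X_w)$ is Schur rigid if $(S,S_0)$ is.

The varieties $Z$ and $\widetilde Z=\pi^{-1}(Z)$ have the same $r$ and $\delta$, and both degrees are comparable with $r+\delta$. An incidence map $c$ of $Z$ gives an incidence map $c\circ\pi$ of $\widetilde Z$, and $h(c\circ\pi)\le Ch(c)$ by the projection formula and \eqref{compare}.

Conversely, let $\tilde c$ be an incidence map of $\widetilde Z$, and let $\Sigma\subset X$ be the Schubert variety which maps birationally onto $S$. For general $g\in G$ the intersection $\Gamma_{\tilde c}\cap(M\times g\Sigma)$ has pure dimension $d$. One of its components maps birationally onto the graph of an incidence map $c$ of $Z$. By \eqref{compare} we get $h(c)\le Ch(\tilde c)$.
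\end{proof}

\subsection{Nef classes}
Let $Y$ be an irreducible projective variety of dimension $e$, and let $A,\xi$ be nef classes on $Y$. If $\Theta$ is a product of $e-2$ nef classes, the Hodge index theorem says that the form $(a,b)\mapsto ab\Theta$ on divisor classes has at most one positive eigenvalue. The resulting Khovanskii--Teissier inequalities (\cite[Section 1.6]{La}) give
\begin{equation}\label{KT}
(\xi^kA^{e-k})(A^e)^{k-1}\le(\xi A^{e-1})^k\qquad(1\le k\le e).
\end{equation}
Siu's inequality (\cite[Theorem 2.2.15]{La}) says that
\begin{equation}\label{Siu}
e(\xi^{e-1}A)\,\xi-(\xi^e)\,A\quad\text{is pseudo-effective.}
\end{equation}
If $\Theta$ and $\Theta'$ are products of $e-k$ and $k-1$ nef classes, respectively, then
\begin{equation}\label{mixedSiu}
(\xi^k\Theta)(A\Theta'\Theta)\le k(\xi^{k-1}A\Theta)(\xi\Theta'\Theta).
\end{equation}
Indeed, by continuity we may take the factors of $\Theta$ to be very ample, and then apply \eqref{Siu} on an irreducible complete intersection.

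Now let $Y$ be smooth, let $\Theta$ be a product of $e-2$ nef classes, and assume that $\xi A\Theta>0$. We take slopes of torsion-free sheaves with respect to $A\Theta$. Harder--Narasimhan filtrations exist in this setting, and a semistable sheaf $\mathcal G$ of rank $\rho$ satisfies Bogomolov's inequality $2\rho\,\ch_2(\mathcal G)\Theta\le c_1(\mathcal G)^2\Theta$ (\cite[Theorem 3.2]{Lan}, in characteristic zero).

\begin{lemma}\label{Bogomolov}
Let $\mathcal F$ be a torsion-free sheaf such that $c_1(\mathcal G)\xi\Theta\le y$ for all subsheaves $\mathcal G\subset\mathcal F$. Then
$$(\xi A\Theta)(\ch_2(\mathcal F)\Theta)\le\mu_{\max}(\mathcal F)\,y+\mu_{\min}(\mathcal F)\bigl(c_1(\mathcal F)\xi\Theta-y\bigr).$$
\end{lemma}

\begin{proof}
We omit $\Theta$ from intersection numbers. For any divisor class $a$, the class $a-\frac{a\xi}{A\xi}A$ is orthogonal to $\xi$, so its square is nonpositive by the Hodge index theorem. Hence $(\xi A)\,a^2\le2(aA)(a\xi)$.

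Let $0=\mathcal F_0\subset\dots\subset\mathcal F_k=\mathcal F$ be the Harder--Narasimhan filtration, with slopes $\mu_1>\dots>\mu_k$, and put $y_i=c_1(\mathcal F_i)\xi$. Applying Bogomolov's inequality and the preceding one to each quotient, we obtain
$$(\xi A)\ch_2(\mathcal F)\le\sum_{i=1}^k\mu_i(y_i-y_{i-1})=\sum_{i=1}^{k-1}(\mu_i-\mu_{i+1})y_i+\mu_ky_k.$$
The right side is at most $(\mu_1-\mu_k)y+\mu_ky_k$.
\end{proof}

\section{Rank with respect to a sequence of subvarieties}

Fix $w\in W$ of length $d\ge1$, and irreducible subvarieties $Z_n\subset X$ such that
\begin{equation}\label{sequence}
[Z_n]/r_n\longrightarrow[X_w],\qquad r_n=r(Z_n).
\end{equation}
Fix also a non-principal ultrafilter on the positive integers. Limits in $n$, and the words ``almost all $n$'', refer to it.

\subsection{The limit field}
Let $K_n=\C(Z_n)$, and fix an algebraic closure of $K_n(t_1,t_2,\dots)$. A {\it model of level} $m$ is a sequence of smooth projective varieties $Y_n$, with function fields inside these closures, together with generically finite surjective morphisms $Y_n\to Z_n\times(\PP^1)^m$ inducing the inclusions of $K_n(t_1,\dots,t_m)$. Let $e_n$ be their degrees. For sequences $D_1,\dots,D_{d+m}$ of divisor classes on the $Y_n$ put
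$$\langle D_1\cdots D_{d+m}\rangle=\lim_n\frac{D_{1,n}\cdots D_{d+m,n}}{e_nr_n}.$$
This number is unchanged by pull-back to a higher model of the same level, so we pass to such models freely.

Let $T_i$ be the class of a fiber of $t_i$, and let $A=H+T_1+\dots+T_m$. Then $0<\langle A^{d+m}\rangle<\infty$. A sequence $\xi$ of nef classes is {\it bounded} if $\langle\xi A^{d+m-1}\rangle<\infty$. By \eqref{KT}, applied to their sum, bounded nef classes have finite products. A {\it polarization} is a bounded nef class $A'$ with $\langle A'^{\,d+m}\rangle>0$. By \eqref{Siu}, for a polarization $A'$ and a bounded nef class $\xi$ there is $C$ such that
\begin{equation}\label{dominate}
CA'-\xi\ \text{ is pseudo-effective for almost all $n$.}
\end{equation}

For a sequence $x=(x_n)$ of rational maps from the $Y_n$ to a fixed projective space, let $D_x$ be the pull-back of the hyperplane class to a model on which the $x_n$ are morphisms. A rational function is regarded as a map to $\PP^1$. Let $\K_m$ be the set of sequences $x$ such that $x_n$ is algebraic of bounded degree over $K_n(t_1,\dots,t_m)$ and $D_x$ is bounded. Two sequences are identified if they agree for almost all $n$.

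Write $\xi\le\xi'$ if $\xi'-\xi$ is effective up to linear equivalence. Comparison of polar divisors gives
\begin{equation}\label{poles}
D_{x+y},\,D_{xy}\le D_x+D_y,\qquad D_{1/x}=D_x,\qquad D_\theta\le\textstyle\sum_iD_{a_i},
\end{equation}
where $\theta$ is a root of a monic polynomial with coefficients $a_i$. Thus the $\K_m$ form an increasing chain of algebraically closed fields containing $\C$. Put
$$\K=\K_0,\qquad\Omega=\bigcup_m\K_m,\qquad\kk=\{x\in\K:\langle D_xH^{d-1}\rangle=0\}.$$
By \eqref{poles}, $\kk$ is also an algebraically closed field containing $\C$.

\begin{lemma}\label{field}
The field $\K_m$ is the algebraic closure of $\K(t_1,\dots,t_m)$.
\end{lemma}

\begin{proof}
We show that every $x\in\K_{m+1}$ is algebraic over $\K_m(t)$, where $t=t_{m+1}$. The conjugates of the $x_n$ over $K_n(t_1,\dots,t_m,t)$ also define elements of $\K_{m+1}$. Passing to their symmetric functions, we may assume that $x_n\in K_n(t_1,\dots,t_m)(t)$.

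Let $A$ be the polarization of level $m$. Since $\langle D_xA^{d+m}\rangle$ is finite, the degrees of the $x_n$ in $t$ are bounded, say by $e$. Since $\langle D_xT_{m+1}A^{d+m-1}\rangle$ is finite, the values of the $x_n$ at general constants $t=a_n\in\C$ define an element of $\K_m$. A numerator and a denominator of $x$ are obtained from $2e+1$ such values by solving a linear system over $\K_m$. Hence $x\in\K_m(t)$.
\end{proof}

In particular, $\Omega$ is a universal domain over $\K$. The {\it locus} of an $\Omega$-valued point of a complex variety is the smallest closed subvariety over $\K$ which contains it. We write $x\to x'$, and call $x'$ a {\it specialization} of $x$, if $x'$ lies on the locus of $x$.

\subsection{The rank function}
We call $x_1,\dots,x_k\in\K_m$ {\it independent} if $k\le d+m$ and
$$\langle D_{x_1}\cdots D_{x_k}A^{d+m-k}\rangle>0.$$
This does not depend on $m$. By \eqref{dominate}, any polarization can be used in place of $A$. The first assertion below is an instance of the relation between volume polynomials and matroids (\cite{BH}); we include a direct proof.

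\begin{proposition}\label{rank}
The independent sets define a matroid on $\Omega$. Let $\nu$ be its rank function and $\cl$ its closure operator. For finite tuples $x,y$ in $\Omega$ the following hold.
\begin{enumerate}
\item The set $\cl(x)$ is an algebraically closed field containing $\kk$. Hence $\nu(x,y)\le\nu(x)+\operatorname{trdeg}_{\kk(x)}\kk(x,y)$.
\item The rank $\nu(x)$ depends only on the locus of $x$.
\item If $x$ is a tuple in $\K$ and $y_1,\dots,y_l$ are algebraically independent over $\K$, then $\nu(x,y)=\nu(x)+l$.
\end{enumerate}
\end{proposition}

\begin{proof}
Subsets of independent sets are independent by \eqref{dominate}. Suppose that $x_1,\dots,x_k$ and $y_1,\dots,y_{k-1}$ are both independent. Apply \eqref{mixedSiu} with $\xi=\sum D_{x_i}$, $\Theta=A^{d+m-k}$ and $\Theta'=\prod D_{y_j}$. We get $\langle\xi\Theta'\Theta\rangle>0$, so some $x_i$ can be added to the $y_j$. This proves the matroid axioms.

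(1) For independent $x_1,\dots,x_k$ and large $m$, an element $a$ lies in $\cl(x)$ exactly when $\langle D_aD_{x_1}\cdots D_{x_k}A^{d+m-k-1}\rangle=0$. The assertion follows from \eqref{poles}.

(2) Let $x,x'$ be tuples in $\K_m$ with the same locus. By Lemma \ref{field} there is a $\K$-automorphism of $\K_m$ which takes $x$ to $x'$. Put $t=(t_1,\dots,t_m)$, write $\K(t,x)=\K(t,\theta)$, and let $t',\theta'$ be the images of $t,\theta$. The irreducible polynomial over $\K$ relating $t$ and $\theta$ is absolutely irreducible, so its $n$-th component is irreducible over $\overline{K_n}$ for almost all $n$. Moreover, $t$ is algebraic of bounded degree over $\overline{K_n}(t'_n)$.

Thus $(t,\theta_n)\mapsto(t'_n,\theta'_n)$ defines an isomorphism of function fields over $\overline{K_n}$ which takes $x_n$ to $x'_n$. It is defined over an extension of $K_n$ of bounded degree. It changes the normalization of intersection numbers by a factor bounded above and below, and it takes $A$ to $H+\sum D_{t'_i}$. The latter is therefore a polarization, and $\nu(x)=\nu(x')$.

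(3) By (2) we may take $y_i=t_i$, and then the assertion is clear from the definition.
\end{proof}

For an $\Omega$-valued point $x$ of a complex variety we define $\nu(x)$ and $\cl(x)$ by using affine coordinates. By (1) the choice does not matter. For a point of a projective space with affine coordinates $x_i$ we have $D_{x_i}\le D_x\le\sum D_{x_i}$. Hence, for any polarization $A'$,
\begin{equation}\label{projrank}
\nu(x)=\max\{k:\langle D_x^kA'^{\,d+m-k}\rangle>0\}.
\end{equation}
For an irreducible subvariety $V$ defined over $\K$, let $\nu(V)$ be the rank of a generic point of $V$.

\begin{lemma}\label{descent}
Let $V\subset\PP^\rho$ be an irreducible subvariety over $\K$. Then $\nu(V)\ge\dim V$. If equality holds, then $V$ is defined over $\kk$.
\end{lemma}

\begin{proof}
The inequality follows from Proposition \ref{rank} (3). Choose a degree in which $V$ is cut out by forms, and let $a$ be the Pl\"ucker point of the space of forms of this degree vanishing on $V$. It is a $\K$-valued point. Let $(x^1,\dots,x^l)$ be a generic point of $V^l$. For large $l$, a form of this degree vanishes on $V$ if it vanishes at all the $x^i$. Then $a$ is rational over $\C(x^1,\dots,x^l)$, and
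$$\nu(a)+l\dim V\le\nu(a,x^1,\dots,x^l)=\nu(x^1,\dots,x^l)\le l\,\nu(V).$$
If $\nu(V)=\dim V$, this gives $\nu(a)=0$.
\end{proof}

The generic points of the $Z_n$ define a point $z\in X(\K)$.

\begin{lemma}\label{Tits}
For $y\in W$ and any projection $\pi:X\to G/P'$ we have
$$\nu(\pi(zX_y))=\dim\pi(X_{w*y}).$$
In particular, $\nu(z)=d$.
\end{lemma}

\begin{proof}
Put $m=\ell(y)$. A local section of $G\to X$ at $z$, together with coordinates on the open cell of $X_y$, identifies $Z_n\ltimes X_y$ birationally with $Z_n\times(\PP^1)^m$ for almost all $n$. The second projections then give a generic point of $zX_y$. By \eqref{sequence},
$$[Z_n\ltimes X_y]/r_n\longrightarrow[X_w\ltimes X_y].$$
So an ample class on $X\times X$ gives a polarization, and the numbers in \eqref{projrank} can be computed on $X_w\ltimes X_y$.
\end{proof}

\subsection{Specializations}
A specialization can be realized by restriction to a divisor whose intersection numbers are under control.

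\begin{lemma}\label{divisor}
Let $x\to x'$ be distinct points of a product $\Pi$ of projective spaces, and let $m$ be large. After replacing $x$ by a point with the same locus, we can find models $Y_n$ of level $m$ and $Y'_n\to Y_n\times\PP^1$ of level $m+1$, both of bounded degree, and effective divisors $E_n\subset Y'_n$ with the following properties.
\begin{enumerate}
\item The maps $x'_n:Y_n\to\Pi$ and $x_n:Y'_n\to\Pi$ are morphisms, and they agree on the subscheme $E_n$.
\item The divisor $E_n$ is contained in the divisor $t_{m+1}=0$, and $E=(E_n)$ is a difference of bounded nef classes.
\item There is $\kappa>0$ such that $\langle ED_1\cdots D_{d+m}\rangle=\kappa\langle D_1\cdots D_{d+m}\rangle$ for all bounded nef classes $D_i$ on the $Y_n$.
\end{enumerate}
Any finitely many given points over $\K_m$ may be assumed to be morphisms on the $Y_n$.
\end{lemma}

\begin{proof}
Let $x$ and $x'$ be rational over $\K_m$. Join them by an irreducible curve over $\K_m$ inside the locus of $x$. Take a point $o$ of its normalization lying over $x'$, and embed the function field into $\K_{m+1}$ so that a uniformizer at $o$ becomes $t=t_{m+1}$. The generic point of the curve has the same locus as $x$, and we use it in place of $x$.

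Choose $Y_n$ so that all these data are defined over $\C(Y_n)$. For almost all $n$ we get a smooth geometrically irreducible curve over $\C(Y_n)$, with a rational point $o_n$ at which $t=0$ and $x_n=x'_n$. Let $Y'_n\to Y_n\times\PP^1$ be a model of its function field on which $x_n$ is a morphism. Consider the sum of the ideal of $\{t=0\}$ and the inverse image under $(x_n,x'_n)$ of the ideal of the diagonal of $\Pi$. After blowing up, this is the ideal of a divisor $E_n$. Then (1) holds.

Let $D_x,D_{x'}$ be defined by the Segre embedding of $\Pi$. The class $D_x+D_{x'}+T_{m+1}-E$ is globally generated, which proves (2).

The push-forward of $E_n$ to $Y_n\times\PP^1$ is $\kappa_n(Y_n\times\{0\})$. Here $\kappa_n$ is at most the degree of $Y'_n\to Y_n\times\PP^1$, which is bounded. Also $\kappa_n\ge1$, because $E_n$ contains the closure of $o_n$. Now (3) follows from the projection formula.
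\end{proof}

Since $T_{m+1}$ is trivial on $E$, the polarizations $A$ of levels $m$ and $m+1$ have the same restriction to $E$.

\begin{proposition}\label{specialization}
If $x\to x'$, then $\nu(x')\le\nu(x)$. If equality holds, then $\nu(\varphi(x'))=\nu(\varphi(x))$ for every rational map $\varphi$ over $\C$ which is defined at $x'$.
\end{proposition}

\begin{proof}
We may assume that $x\ne x'$ are affine tuples, among whose entries are the coordinates of $\varphi(x)$ and $\varphi(x')$. Apply Lemma \ref{divisor} to a product of projective lines. For a set $I$ of $k$ indices put $D_I=\prod_{i\in I}D_{x_i}$, and define $D'_I$ similarly. Then
$$\kappa\langle D'_IA^{d+m-k}\rangle=\langle ED_IA^{d+m-k}\rangle\le\langle D_IA^{d+m+1-k}\rangle.$$
So a set of indices which is independent for $x'$ is independent for $x$, and $\nu(x')\le\nu(x)$.

Suppose that both ranks are equal to $k>0$. It remains to show that every basis for $x$ is a basis for $x'$. There is a common basis, and any two bases for $x$ are connected by exchanges of single elements. So let $I\cup\{a\}$ and $I\cup\{b\}$ be bases for $x$, the first being a basis for $x'$.

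On the span of $A,E,D_{x_a},D_{x_b}$ consider the form $(\eta,\eta')=\langle\eta\eta'D_IA^{d+m-k}\rangle$. It has at most one positive eigenvalue. The numbers $(A,A)$, $(D_{x_a},A)$ and $(D_{x_b},A)$ are positive, while the form vanishes on the span of $D_{x_a}$ and $D_{x_b}$. Thus
$$\frac{D_{x_a}}{(D_{x_a},A)}-\frac{D_{x_b}}{(D_{x_b},A)}$$
is isotropic and orthogonal to $A$, and hence lies in the kernel of the form. Since $(D_{x_a},E)>0$, we get $(D_{x_b},E)>0$. This says that $I\cup\{b\}$ is a basis for $x'$.
\end{proof}

We come to the main result of this section.

\begin{proposition}\label{lifting}
Let $b,b'$ be tuples in $\Omega$ and let $p,p'\in\PP^\rho(\Omega)$. Assume that $(b,p)\to(b',p')$ and that $\nu(b,p)=\nu(b',p')$. If $p'$ lies on a hyperplane defined over $\cl(b')$, then $p$ lies on a hyperplane defined over $\cl(b)$.
\end{proposition}

\begin{proof}
Put $k=\nu(b,p)$ and $l=\nu(b)$. By Proposition \ref{specialization} we have $\nu(b')=l$, and we may number the entries so that $b'_1,\dots,b'_l$ and $b_1,\dots,b_l$ are both independent. We may assume that $k>l$, since otherwise $p$ is itself defined over $\cl(b)$, and that $(b,p)\ne(b',p')$. Let $f'$ be the given hyperplane, regarded as a point of the dual projective space.

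By Proposition \ref{rank} (2) the assertion depends only on the locus of $(b,p)$. So we may apply Lemma \ref{divisor}, with $f'$ a morphism on the $Y_n$. Put
$$\xi=D_p,\qquad\Theta=D_{b_1}\cdots D_{b_l}\,\xi^{k-l-1}A^{d+m-k}.$$
Thus $\Theta$ is a product of $\dim Y'_n-2$ nef classes. For $\tau\ge0$ let $\Theta_\tau$ be obtained by adding $\tau^2A$ to each factor, and put $(\eta,\eta')_\tau=\langle\eta\eta'\Theta_\tau\rangle$. The three hypotheses $\nu(b,p)=k$, $\nu(b',f')=l$ and $\nu(b',p')=k$ give, respectively,
\begin{equation}\label{orders}
(\xi,\xi)_\tau=O(\tau^2),\qquad(D_{f'},E)_\tau=O(\tau^2),\qquad(\xi,E)_\tau\ge(\xi,E)_0>0.
\end{equation}
In particular $(\xi,A)_\tau>0$. All products of $A,\xi,E,D_{f'}$ remain bounded as $\tau\to0$.

Let $\mathcal E=\ker(\mathcal O^{\rho+1}\to\mathcal O(\xi))$ be the bundle on $Y'_n$ of linear forms vanishing at $p_n$. Since $p_n=p'_n$ on $E_n$, the form $f'_n$ defines a line subbundle $\mathcal O(-D_{f'})|_{E_n}$ of $\mathcal E|_{E_n}$.

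Now let $\tau=1/q$ for a positive integer $q$. Adjoin to $\C(Y'_n)$ the $q$-th roots of local equations of $E_n$ on a finite open cover. This is a Galois extension. On a smooth model of it dominating $Y'_n$, the pull-back of $E_n$ is $qE'$ for an effective divisor $E'$. On this model let $\mathcal F\subset\mathcal E(E')$ be the inverse image of the subbundle $\mathcal O(E'-D_{f'})|_{E'}$ of $\mathcal E(E')|_{E'}$. From
$$0\to\mathcal E\to\mathcal F\to\mathcal O(E'-D_{f'})|_{E'}\to0$$
we obtain
$$c_1(\mathcal F)=\tau E-\xi,\qquad\ch_2(\mathcal F)=-\tfrac12\xi^2-\tau D_{f'}E+\tfrac12\tau^2E^2.$$
For any subsheaf $\mathcal G\subset\mathcal F$ we have
$$c_1(\mathcal G)\le c_1(\mathcal G\cap\mathcal E)+\tau E\le\tau E,$$
because $\mathcal G\cap\mathcal E$ is a subsheaf of a trivial bundle.

Take slopes with respect to $A\Theta_\tau$, normalize them in the same way as intersection numbers, and pass to the limit in $n$. Let $\mu_\tau\le0$ be the limit of $\mu_{\max}(\mathcal E)$. The last display shows that in the limit
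$$\mu_{\max}(\mathcal F)\le\mu_\tau+\tau(E,A)_\tau,\qquad\mu_{\min}(\mathcal F)\ge-(\xi,A)_\tau.$$
It also shows that Lemma \ref{Bogomolov} applies with $y=\tau E\xi\Theta_\tau$. We get
\begin{multline*}
(\xi,A)_\tau\Bigl(-\tfrac12(\xi,\xi)_\tau-\tau(D_{f'},E)_\tau+\tfrac12\tau^2(E,E)_\tau\Bigr)\\
\le\tau(\xi,E)_\tau\bigl(\mu_\tau+\tau(E,A)_\tau\bigr)+(\xi,A)_\tau(\xi,\xi)_\tau.
\end{multline*}
By \eqref{orders} every term other than $\tau(\xi,E)_\tau\mu_\tau$ is $O(\tau^2)$. Hence $\mu_\tau\ge-C\tau$, with $C$ independent of $q$.

The degree of a saturated subsheaf of $\mathcal E$ with generic fiber $U$ is $-D_UA\Theta_\tau$, where $D_U$ is defined by the Pl\"ucker point of $U$. This number is invariant under the Galois group. By uniqueness, the generic fiber $U_n$ of the maximal destabilizing subsheaf of $\mathcal E$ is therefore defined over $\C(Y'_n)$. It contains a nonzero vector $f^{(q)}_n$ whose entries are zero or, up to sign, Pl\"ucker coordinates of $U_n$. Thus $\langle D_{f^{(q)}}A\Theta_\tau\rangle\le C/q$.

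The expansion of $\Theta_\tau$ contains both $\Theta$ and a positive multiple of $A^{d+m-1}$. It follows that $D_{f^{(q)}}$ is bounded, so that $f^{(q)}$ is a hyperplane through $p$ defined over $\K_{m+1}$, and that
$$\langle D_{f^{(q)}}A\Theta\rangle\le C/q.$$

As $q_0$ increases, the linear span of the forms $f^{(q)}$ with $q\ge q_0$ decreases. It stabilizes at a nonzero subspace $U\subset\K_{m+1}^{\rho+1}$. This subspace has a basis consisting of forms $f^{(q)}$ with arbitrarily large $q$, and $D_U$ is at most the sum of the corresponding $D_{f^{(q)}}$. Hence $\langle D_UA\Theta\rangle=0$.

Suppose that an affine Pl\"ucker coordinate $a$ of $U$ did not belong to $\cl(b)$. Then $b_1,\dots,b_l,a$ would be independent, and could be extended by $k-l-1$ coordinates of $p$ to an independent set. This would give $\langle D_aA\Theta\rangle>0$, a contradiction. So $U$ is defined over $\cl(b)$, and it contains the required linear form.
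\end{proof}

\section{Rigidity}

\subsection{Incidence maps of small height}
We keep the notation of Section 3.

\begin{proposition}\label{hypersurface}
Assume that $w$ satisfies $(*)$. If $w*y\ne w_0$, then $zX_y$ is contained in a hypersurface of $X$ defined over $\kk$.
\end{proposition}

\begin{proof}
Enlarging $y$, we may assume that $w*y=u_i$ for some $i$. Then $w\preceq u_i$ and $w^{-1}u_i\le y$. Let $\varphi:X\to S'$ be the projection to the quotient of $G$ by the maximal standard parabolic subgroup not containing $P_i$, and put $e=\dim S'$. Then $X_{u_i}$ is the inverse image of the Schubert divisor of $S'$, and $\nu(\varphi(zX_y))=e-1$ by Lemma \ref{Tits}.

Among the irreducible subvarieties $V\subset S'$ over $\K$ such that
$$V\supset\varphi(zX_y),\qquad\nu(V)=e-1,$$
choose one of maximal dimension. Put $\widetilde V=\varphi^{-1}(V)$. We claim that
\begin{equation}\label{saturated}
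\widetilde VX_{s_i}=\widetilde VX_{w_{ij}}\quad\text{for all }j\ne i.
\end{equation}
Granting this, $\widetilde VX_{s_i}$ is a union of fibers of $\pi_j$ for every $j$, so it is all of $X$. Hence $\dim V\ge e-1$. By Lemma \ref{descent}, $V$ is then a hypersurface defined over $\kk$, and the proposition follows.

If $s_i$ and $s_j$ commute, \eqref{saturated} follows from $\widetilde VX_{s_j}=\widetilde V$. Otherwise put $m=\ell(w_{ij})$ and consider the projections
$$S'\xleftarrow{\ \varphi_j\ }G/P_j\xrightarrow{\ \psi\ }G/P_{ij}.$$
The base of $\psi$ has dimension $N-m$. Its fiber $F=P_{ij}/P_j$ has dimension $m-1\ge2$ and Picard number one. Embed $F$ into $\PP^\rho$ by the ample generator of its Picard group. Then all hyperplane sections of $F$ are irreducible, and the Schubert divisor is one of them.

Let $\zeta$ be a generic point of $\varphi_j^{-1}(V)$. By Proposition \ref{rank} (1) we have $\nu(\zeta)\le N-2$. We construct a specialization of $\zeta$ of rank $N-2$ which satisfies a linear relation.

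By $(*)$ we have $w\preceq u_{ij}\preceq u_i$. Put $v=u_{ij}^{-1}u_i\in\langle s_i,s_j\rangle$. Let $x$ be a generic point of $zX_{w^{-1}u_{ij}}$, and let $x'$ be a generic point of $xX_v$ over $\K(x)$. Then $x'$ is a generic point of $zX_{w^{-1}u_i}\subset zX_y$. So $\zeta'=\pi_j(x')$ is a specialization of $\zeta$, and
$$\nu(\zeta')=\dim\pi_j(X_{u_i})=N-2$$
by Lemma \ref{Tits}. Hence $\nu(\zeta)=N-2$ as well. Trivialize $\psi$ over a Zariski open set defined over $\C$ and containing $\psi(\zeta')$. Write $\zeta=(b,p)$ and $\zeta'=(b',p')$ with $p,p'\in F$.

We have $u_{ij}=w_0w_{ij}s_k$ for some $k\in\{i,j\}$, and $s_kv=w_{ij}s_i$ has length $\ell(v)+1$. Put $q=\pi_k(x)$. Its image in $G/P_{ij}$ is $\pi_{ij}(x)=b'$. Lemma \ref{Tits} gives $\nu(q)=N-m=\nu(b')$, so $q$ is defined over $\cl(b')$. The point $\zeta'$ lies on $\pi_j(xX_{s_kv})$. This is a translate of the Schubert divisor in the fiber $\psi^{-1}(b')$, and it depends only on $q$. Therefore $p'$ lies on a hyperplane defined over $\cl(b')$.

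By Proposition \ref{lifting}, $p$ lies on a hyperplane $f$ defined over $\cl(b)$. Let $p_1$ be a generic point of $F\cap f$ over $\K(b,p,f)$, and put $\zeta_1=(b,p_1)$. Then $\zeta_1\to\zeta$ and
$$\nu(\zeta_1)\le\nu(b)+m-2\le N-2.$$
By Proposition \ref{specialization}, equality holds and $\nu(\varphi_j(\zeta_1))=\nu(\varphi_j(\zeta))=e-1$. The locus of $\varphi_j(\zeta_1)$ contains $V$, so it is equal to $V$ by maximality. Thus $\varphi_j^{-1}(V)$ contains $\{b\}\times(F\cap f)$.

Every fiber of $\pi_i$ in $\pi_{ij}^{-1}(b)$ maps onto a curve in $F$, and this curve meets $f$. Hence $\widetilde VX_{s_i}$ contains $\pi_{ij}^{-1}(b)$. Since $b$ is a generic point of $\pi_{ij}(\widetilde V)$, this proves \eqref{saturated}.
\end{proof}

\begin{proposition}\label{locus}
Assume that $w$ satisfies $(*)$. Let $Z_\infty$ be the smallest closed subvariety of $X$ defined over $\kk$ which contains $z$. Then $Z_\infty$ is irreducible of dimension $d$, and its class is a multiple of $[X_w]$.
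\end{proposition}

\begin{proof}
Irreducibility is clear, and $\dim Z_\infty\ge\nu(z)=d$ by Proposition \ref{rank} (1). Let $v\not\le w$ and put $y=v^{-1}w_0$. By \eqref{detect} and Proposition \ref{hypersurface} there is a hypersurface $R$ over $\kk$ containing $zX_y$. The condition $xX_y\subset R$ on $x$ is closed and defined over $\kk$, so $Z_\infty X_y\subset R$. By \eqref{detect}, $[X_v]$ does not occur in $[Z_\infty]$. Hence only classes $[X_v]$ with $v\le w$ and $\ell(v)\ge d$ occur, and this forces $v=w$.
\end{proof}

\begin{proposition}\label{small}
Let $(X,X_w)$ be Schur rigid. For every $\eta>0$ there is $\epsilon>0$ such that every irreducible $Z\subset X$ of dimension $d$ with $\delta(Z)\le\epsilon\,r(Z)$ has an incidence map of height at most $\eta\,r(Z)$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples $Z_n$ satisfying \eqref{sequence}. By Lemma \ref{star}, Proposition \ref{locus} applies to it. The field $\kk$ is algebraically closed, of characteristic zero, and of the cardinality of $\C$, so it is abstractly isomorphic to $\C$. The group $G$ and the Schubert varieties are defined over $\mathbb Q$. Hence $(X,X_w)$ is also Schur rigid over $\kk$, and $Z_\infty=S_c$ for some $c\in M(\kk)$.

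Represent $c$ by points $c_n\in M(\overline{K_n})$. If $c'_n$ is any conjugate of $c_n$ over $K_n$, then $c'=(c'_n)$ also belongs to $M(\kk)$ and satisfies $z\in S_{c'}$. By the minimality of $Z_\infty$ we get $c'=c$. Thus $c_n\in M(K_n)$ for almost all $n$. These points are incidence maps of the $Z_n$, and $c\in M(\kk)$ means that $h(c_n)/r_n\to0$. This is a contradiction.
\end{proof}

\subsection{The linear estimate}
In the next lemma $s$ denotes a simple reflection, and the implied constants depend only on $G$.

\begin{lemma}\label{firstorder}
Let $\Gamma$ be an effective cycle of dimension $\ell(u)$ in $X\ltimes X_u$. Write its class in $X\times X$ as $\sum\gamma_{a,v}[X_a\times X_v]$, and put $\gamma=\sum_{\ell(a)\ge2}\gamma_{a,v}$. Then
\begin{enumerate}
\item $\gamma_{s,v}=O(\gamma)$ if $v\not\le u$;
\item $\gamma_{1,v}=\sum_{s:\,sv<v}\gamma_{s,sv}+O(\gamma)$ if $\ell(v)=\ell(u)$ and $v\ne u$.
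\end{enumerate}
\end{lemma}

\begin{proof}
All the $\gamma_{a,v}$ are nonnegative. The varieties $X_a\ltimes X_v$ are the closures of the cells of a paving of $X\times X$, and $X\ltimes X_u$ is the union of the cells with $v\le u$. Hence $[\Gamma]=\sum n_{a,v}[X_a\ltimes X_v]$, where $n_{a,v}=0$ for $v\not\le u$.

The difference $[X_a\ltimes X_v]-[X_a\times X_v]$ is a combination of classes $[X_{a'}\times X_{v'}]$ with $a'<a$. By triangularity, $n_{a,v}=O(\gamma)$ for $\ell(a)\ge2$, and $n_{s,v}=\gamma_{s,v}+O(\gamma)$. This gives (1). To get (2), take the coefficient of $[X_v]$ in the push-forward of $[\Gamma]$ by the second projection, and use $n_{1,v}=0$.
\end{proof}

Let $c$ be an incidence map of $Z\subset X$ with $h(c)\le\deg Z$. Compose it with a translate of a fixed rational section of $X\to M$, chosen to be defined at a general point of $c(Z)$. The section is given by forms of a fixed degree, so we get a map $Z\dashrightarrow X$ of height at most $Ch(c)$. Its graph $\Gamma$, with $Z$ in the second factor, lies in $X\ltimes X_w$. In the notation of Lemma \ref{firstorder}, the $\gamma_{1,v}$ are the coefficients of $[Z]$. By \eqref{compare} and \eqref{KT},
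\begin{equation}\label{error}
\gamma_{s,v}\le C\,h(c),\qquad\gamma\le C\,h(c)^2/\deg Z.
\end{equation}

\medskip
\noindent{\it Proof of Proposition \ref{optimal}.}
By Lemma \ref{reduction} we may assume that $(S,S_0)=(X,X_w)$. If $h(c)\le\deg Z$, then Lemma \ref{firstorder} (2) and \eqref{error} give $\delta(Z)\le Ch(c)$. Otherwise $\delta(Z)\le\deg Z<h(c)$.

If uniqueness failed, there would be subvarieties $Z_n$ with incidence maps $c_n\ne c'_n$ of heights $o(\deg Z_n)$. By the first assertion, \eqref{sequence} holds. We obtain distinct points $c,c'\in M(\kk)$ with $z\in S_c\cap S_{c'}$. This intersection is defined over $\kk$ and has dimension less than $d$, which contradicts $\nu(z)=d$.
\qed

\medskip
\noindent{\it Proof of Theorem \ref{main}.}
The implication (2)$\Rightarrow$(1) is the case $\delta(Z)=0$. The last assertion follows from (1)$\Rightarrow$(2) and \cite[Theorem 1.1]{HM}. To prove (1)$\Rightarrow$(2) we may assume that $(S,S_0)=(X,X_w)$, by Lemma \ref{reduction}. Write $r=r(Z)$ and $\delta=\delta(Z)$.

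We first show that if $\delta\le r$ and $c$ is an incidence map with $h(c)\le r$, then
\begin{equation}\label{quadratic}
h(c)\le C_0\bigl(\delta+h(c)^2/r\bigr),
\end{equation}
where $C_0$ does not depend on $Z$ or $c$. Let $\Gamma$ be as in \eqref{error}. Let $\sigma_s$ be the nef divisor class on the first factor of $X\times X$ which is dual to the curve $X_s$. The pull-back of $D$ is a combination of the $\sigma_s$ with $sw>w$. So it suffices to bound $\sigma_sH^{d-1}\cdot\Gamma$ for such $s$, where $H$ comes from the second factor.

Take $u=wy$ as in Lemma \ref{coatoms}, and consider the irreducible variety
$$Y=\{(x_1,x_2,x_3):(x_1,x_2)\in\Gamma,\ x_3\in x_2X_y\}$$
of dimension $\ell(u)$. Let $\Gamma'$ be the push-forward of the cycle $Y$ under $(x_1,x_3)$. It lies in $X\ltimes X_u$. Its coefficients are $\gamma'_{a,vy}=\gamma_{a,v}$ when $\ell(vy)=\ell(v)+\ell(y)$, and all the others vanish. In particular $\gamma'_{1,u}=r$, $\gamma'_{1,v}\le\delta$ for $v\ne u$, and $\gamma'\le\gamma$.

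Let $\ell(v)=\ell(u)-1$. If $v<u$, then $sv>v$ and $sv\ne u$ by Lemma \ref{coatoms}. So Lemma \ref{firstorder} (2), applied to $sv$, gives $\gamma'_{s,v}\le\delta+C\gamma$. If $v\not\le u$, the same bound follows from Lemma \ref{firstorder} (1). Writing $H_2,H_3$ for the pull-backs of $H$ from the last two factors, we obtain
$$\sigma_sH_3^{\ell(u)-1}\cdot Y\le C(\delta+\gamma).$$

On $Y$ we have $H_3^{\ell(u)}\ge r$ and $H_3^{\ell(u)-1}H_2\le Cr$, because these numbers depend linearly on $[Z]$ and $\delta\le r$. By \eqref{Siu}, $CH_3-H_2$ is pseudo-effective on $Y$. Therefore
$$\sigma_sH^{d-1}\cdot\Gamma\le\sigma_sH_2^{d-1}H_3^{\ell(y)}\cdot Y\le C\,\sigma_sH_3^{\ell(u)-1}\cdot Y\le C(\delta+\gamma).$$
Together with \eqref{error}, this proves \eqref{quadratic}.

Now put $\eta=\min(1,1/(2C_0))$, and take $\epsilon\le1$ as in Proposition \ref{small}. If $\delta\le\epsilon r$, there is an incidence map with $h(c)\le\eta r$, and \eqref{quadratic} gives $h(c)\le2C_0\delta$.

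If $\delta>\epsilon r$, then $\deg Z\le C\delta$. Define a rational map $X\dashrightarrow M$ by $gB\mapsto gw^{-1}Q$, for $g$ in the unipotent radical of the opposite Borel subgroup. It assigns to a general point a translate of $X_w$ containing that point. Some conjugate of this map by an element of $G$ is defined at a general point of $Z$. It restricts to an incidence map of height at most $C\deg Z$, and hence at most $C\delta$.
\qed

\subsection{Families of translates}
We return to an arbitrary $S$.

\medskip
\noindent{\it Proof of Corollary \ref{families}.}
If $c(Z)$ has dimension at least $k+1$, then $D^{k+1}H^{d-k-1}\cdot\Gamma_c\ge1$. By \eqref{KT},
$$r(Z)^k\le(\deg Z)^k\le h(c)^{k+1}\le(C\delta(Z))^{k+1}.$$
This proves the first assertion. If the closure of $c(Z)$ is a curve $T$, then $h(c)$ is the product of $\deg T$ and the degree of a general fiber of $c$. Hence $\deg T\le C\delta(Z)$.
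\qed

\begin{example}\label{sharp}
Let $1\le k<\min(d,\dim M)$, and let $T\subset M$ be irreducible of dimension $k+1$. Put $\mathcal U=\{(t,x)\in T\times S:x\in S_t\}$. For a positive integer $a$, cut $\mathcal U$ by $k+1$ general members of $|aD+H|$. The result is an irreducible variety $\Gamma$ of dimension $d$ which dominates $T$.

The fiber of $\mathcal U\to S$ through a general point of $\mathcal U$ has dimension at most $k$. So $k+1$ general members through that point meet the fiber nowhere else. Hence $\Gamma$ is the graph of an incidence map $c$ of its image $Z\subset S$.

Since $D^{k+2}=0$ on $T$, we have $\deg Z\ge a^{k+1}$ and $h(c)=O(a^k)$. By Proposition \ref{optimal}, $\delta(Z)=O(a^k)$, and so $r(Z)\ge a^{k+1}/C$ for large $a$. If $(S,S_0)$ is Schur rigid, the uniqueness in Proposition \ref{optimal} shows that, for large $a$, $c$ is the map of Theorem \ref{main}. Its image has dimension $k+1$. Therefore the exponent $1+1/k$ in Corollary \ref{families} cannot be replaced by a smaller one, whatever the constant.
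\end{example}

\noindent{\it Proof of Corollary \ref{currents}.}
For each component $Z$ of $Z_n$ choose an incidence map with $h(c)\le C\delta(Z)$. Since $\delta(Z)\le\deg Z$, \eqref{KT} gives $D^kH^{d-k}\cdot\Gamma_c\le C\delta(Z)$ for all $k\ge1$. Replacing each component by its graph, we obtain cycles $\Gamma_n$ on $M\times S$ of bounded mass such that $D(D+H)^{d-1}\cdot\Gamma_n\to0$.

Along a subsequence they converge to a positive closed current $\Gamma$ which projects to the given limit. It is supported on $\{(c,x):x\in S_c\}$, and $\Gamma\wedge\omega=0$ for a K\"ahler form $\omega$ on $M$. By the Cauchy--Schwarz inequality, $\Gamma\wedge d\chi=0$ for every smooth function $\chi$ on $M$. Thus $\chi\Gamma$ is closed.

Disintegrate $\Gamma=\int_M\Gamma^c\,d\mu(c)$ with respect to the projection to $M$. Testing against a countable dense set of forms shows that $\Gamma^c$ is closed for $\mu$-almost every $c$. It is positive, has bidimension $(d,d)$, and is supported on $\{c\}\times S_c$. By the support theorem (\cite[Chapter III, Section 2]{De}) it is a nonnegative multiple of the integration current of this variety. We absorb the multiple into $\mu$ and project to $S$. The measure has mass one because the limit has class $[S_0]$.
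\qed

\end{document}
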